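\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\F{\mathbb F}
\newcommand\X{\mathcal X}
\newcommand\Min{\mathcal N}
\newcommand\OO{\mathcal O}
\newcommand\uu{\mathfrak u}
\newcommand\ff{\mathfrak f}
\newcommand\ia{\mathfrak a}
\newcommand\ib{\mathfrak b}
\newcommand\ic{\mathfrak c}
\newcommand\im{\mathfrak m}
\newcommand\Log{\mathcal L}
\newcommand\e{\mathbf e}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\reg{reg}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\Nm{Nm}
\DeclareMathOperator\hgt{ht}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
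\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Counting mixed Tate motives of bounded height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve Kato's problem of counting mixed motives with prescribed graded quotients and bounded height when the graded quotients are of Tate type. Over every number field, and for any number of graded quotients of any ranks, the count is asymptotic to $cB^a(\log B)^b$. We determine the exponents and give a formula for the constant. When two of the Tate twists are adjacent, the exponents are governed by commuting sets of shortest monodromy operators. We also deduce consequences for motives with maximal motivic Galois group.
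\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Mixed motives of bounded height}

For $F$ a number field, the extensions of motives
\begin{equation}\label{eq:kummer}
0\to\Z(1)\to M\to\Z\to0
\end{equation}
are classified by $F^\times$. Kato \cite{Kat13,Kat18} has defined a height function on mixed motives, whose value on the extension with class $a$ is $\hgt(a):=\sum_v\bigl|\log|a|_v\bigr|$. Schanuel's Theorem \cite{Sch79} thus says that the number of extensions~\eqref{eq:kummer} of height at most $\log B$ is asymptotic to $cB$. If $\Z(1)$ is replaced by $\Z(k)$ with $k\geq2$, the count is instead a power of $\log B$, and its leading constant involves Borel's regulator.

In \cite[\S2.6]{Kat18}, Kato poses the general problem of counting the mixed motives of bounded height with fixed pure graded quotients. He views it as a generalisation of the Beilinson and Bloch--Kato conjectures, and as an analogue of the conjectures of Manin and Peyre on rational points. Nguyen \cite{Ngu20} related the problem to Tamagawa numbers, treated mixed Tate motives with two graded quotients, and computed an example with three. Beyond two graded quotients the motives no longer form a group, and the successive extension classes cannot be chosen freely. For instance, $a_0,a_1\in F^\times$ come from a motive with graded quotients $\Z,\Z(1),\Z(2)$ only if all the tame symbols of $\{a_0,a_1\}$ vanish.

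In this paper we solve the problem for all graded quotients of Tate type over all number fields. The objects we count are the following.

\begin{definition}[Integral mixed Tate motives]\label{def:motive}
A \emph{type} is a graded lattice $L=\bigoplus_rL_r$ of finite rank with a Euclidean norm on each $L_r\otimes\R$. An \emph{integral motive of type $L$} consists of:
\begin{itemize}
\item an object $M$ of the category of mixed Tate motives over $F$ \cite{DG05};
\item isomorphisms $\gr^W_{-2r}M\cong L_r\otimes\Q(r)$ for all $r$; and
\item for every prime $\ell$, a Galois-stable lattice $T_\ell$ in the $\ell$-adic realisation $M_\ell$ which induces the lattices $L_r\otimes\Z_\ell(r)$ on the graded quotients.
\end{itemize}
We write $\X$ for the set of isomorphism classes of such data.
\end{definition}

Put $\uu_k=\bigoplus_r\Hom(L_r,L_{r+k})$ and $\uu=\bigoplus_{k\geq1}\uu_k$. The extensions between adjacent graded quotients of $M$ define its \emph{Kummer class} $A\in F^\times\otimes\uu_1\otimes\Q$. The mixed Hodge structure at an archimedean place $v$ defines an element $\delta_v(M)\in\uu\otimes\R$, with components $\delta_v(M)_{r,k}\in\Hom(L_r,L_{r+k})\otimes\R$. As we explain in \S\ref{ss:heights}, Kato's height is
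\begin{equation}\label{eq:height}
h(M)=\sum_v\phi\bigl(\log|A|_v\bigr)+\psi(M),
\end{equation}
where
\[
\phi(N)=\sum_rt_r\|N_r\|,\qquad
\psi(M)=\sum_{v\mid\infty}\sum_r\sum_{k\geq2}t_{r,k,v}\|\delta_v(M)_{r,k}\|^{1/k}.
\]
Here $N=(N_r)_r\in\uu_1\otimes\R$, and we allow the weights $t_r$ and $t_{r,k,v}$ to be arbitrary positive real numbers. We write $\X(B)$ for the set of $M\in\X$ with $h(M)\leq\log B$.

Our main result concerns the case $\uu_1\neq0$, in which two of the twists are adjacent and the motives may ramify at any prime.

\begin{theorem}\label{thm:main}
Suppose that $\uu_1\neq0$. Let $\lambda$ be the least value of $\phi$ on $\uu_1\setminus\{0\}$, let $\Min$ be the finite set where this value is attained, and put
\[
b=\max_C\,\bigl(\#C-\rk C-1\bigr),
\]
where $C$ runs over the sets of pairwise commuting elements of $\Min$ and $\rk C$ is the dimension of the span of $C$. Then there is a constant $c>0$ such that
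\[
\#\X(B)\sim c\,B^{1/\lambda}(\log B)^b\qquad(B\to\infty).
\]
The constant is given by the convergent series~\eqref{eq:constant}.
\end{theorem}

\begin{example}
Take all $t_r=1$, and give each $L_r=\Z^{m_r}$ its standard norm, so that $\Min$ consists of the elementary matrices in $\uu_1$ and their negatives. For graded quotients $\Z,\Z(1),\dots,\Z(m)$ we find
\[
\#\X(B)\sim c\,B(\log B)^{\lceil m/2\rceil-1},
\]
whereas the number of elements of $(F^\times)^m$ of height at most $\log B$ has order $B(\log B)^{m-1}$. For graded quotients $\Z^{m_0},\Z(1)^{m_1},\Z(2)^{m_2}$ we find $b=m_1\max(m_0,m_2)-1$.
\end{example}

In the remaining case the motives are unramified, and the answer has the shape of a Tamagawa number formula. For $k\geq2$ let $w_k=\#H^0(F,\Q/\Z(k))$, let $d_k$ be the rank of $K_{2k-1}(F)$, and let $\rho_k$ be its regulator, normalised as in \S\ref{ss:heights}. Write $n_k$ for the rank of $\uu_k$.

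\begin{theorem}\label{thm:gaps}
Suppose that $\uu_1=0$, and put $b=\sum_kkd_kn_k$. Then
\[
\#\X(B)\sim\varpi\cdot\vol(\Omega)\cdot\prod_k\Bigl(\frac{w_k}{\rho_k}\Bigr)^{n_k}\cdot(\log B)^b.
\]
Here $\Omega$ is the region $\{\psi\leq1\}$ in a real vector space of dimension $\sum_kd_kn_k$, and $\varpi\in(0,1]$ is a rational number: the probability that all the successive obstruction classes in Galois cohomology vanish (Definition~\ref{def:varpi}).
\end{theorem}

\begin{remark}
Both theorems are unconditional. We do not treat graded quotients which are not of Tate type, for which even the finite generation of the relevant extension groups is in general unknown.
\end{remark}

\subsection{Applications to generic motives}

In \cite[\S4.3]{KatII}, Kato raises questions of Batyrev--Manin type about the growth exponent of the number of \emph{generic} motives. We call $M\in\X$ generic if the unipotent radical of its motivic Galois group is the whole group $1+\uu_\Q$, and write $\X^{\mathrm{gen}}(B)$ for the set of generic elements of $\X(B)$. The proof of Theorem~\ref{thm:main} shows that these motives are rare. In the Heisenberg case we can find their exponent.

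\begin{theorem}\label{thm:generic}
\leavevmode
\begin{enumerate}
\item If $\uu_1\neq0$ and at least three of the $L_r$ are non-zero, then $\#\X^{\mathrm{gen}}(B)=o(B^{1/\lambda})$.
\item For graded quotients $\Z,\Z(1),\Z(2)$ with their standard norms, we have
\[
\lim_{B\to\infty}\frac{\log\#\X^{\mathrm{gen}}(B)}{\log B}=\frac1{t_0+t_1}.
\]
\end{enumerate}
\end{theorem}

By comparison, Theorem~\ref{thm:main} gives the exponent $1/\min(t_0,t_1)$ for all motives of this type.

\subsection{Overview of proofs and sections}

In Section~\ref{s:motives} we describe $\X$ by non-abelian Galois cohomology, and build it from a tower of torsors in the manner of Kim's Selmer varieties \cite{Kim05}. Section~\ref{s:local} contains the local input. With $\Q_\ell$-coefficients, the restriction of $M$ to a decomposition group is determined by a single element $N_v\in\uu_1$. This is the Tate case of the description of local unipotent cohomology by Betts and Dogra \cite[\S2]{BD19}. We show that integrality imposes a further condition: if $N_v\in\Min$, then either $N_v$ is induced by a morphism $M(1)\to M$, or a certain non-torsion element of some $K_{2k-1}(F)$ vanishes modulo $v$.

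The second alternative must be shown to be rare. For $k=1$ we use the divisor bound. For $k\geq2$ no such bound is available, and in Section~\ref{s:sieve} we prove by a sieve that the sum of $1/q_v$ over the places in question converges, where $q_v$ is the residue cardinality. In Section~\ref{s:cores} we remove the ramification of the first kind by twisting, which leaves a \emph{core}, and we prove that a suitably weighted sum over all cores converges. Section~\ref{s:counting} counts the twists of each core and completes the proof of Theorem~\ref{thm:main}. Summing over central twists in this way is familiar from the counting of nilpotent number fields \cite{KM04,KP23}. Theorems~\ref{thm:gaps} and~\ref{thm:generic} are proved in Sections~\ref{s:gaps} and~\ref{s:generic}.

\subsection*{Notation and conventions}

We write $G$ for the absolute Galois group of $F$, $G_v$ for a decomposition group, and $G^{(\ell)}$ for the Galois group of the maximal extension unramified outside $\ell\infty$. All cohomology is continuous. We fix a generator of each $\Z_\ell(1)$ and denote the cyclotomic character by $\chi$. Absolute values are normalised so that the product formula holds without multiplicities. We write $\Gamma$ for $F^\times$ modulo torsion, and use additive notation in $\Gamma\otimes\uu_k$. A \emph{coordinate} of an element of a tensor product with $\uu_k$ is a coordinate in a fixed basis of $\uu_k$.

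We define $w_k$ as above for all $k\geq1$, fix $m$ such that $\uu_k=0$ for $k>m$, and put $w=w_1\cdots w_m$. Implied constants may depend on $F$, the type and the weights.

\section{Integral mixed Tate motives}\label{s:motives}

In this section we collect the facts about mixed Tate motives which we need, and deduce a uniform bound for the motives with a given Kummer class.

\subsection{The Tannakian description}\label{ss:tannaka}

Mixed Tate motives over $F$ are the graded representations of a graded pro-nilpotent Lie algebra $\ff=\prod_{k\geq1}\ff_k$ over $\Q$. It is the inverse limit of the completed free Lie algebras attached to rings of $S$-integers, and the continuous dual of $(\ff^{\mathrm{ab}})_k$ is
\[
E_k:=\Ext^1(\Q(0),\Q(k))=K_{2k-1}(F)\otimes\Q
\]
\cite[1.6, 2.2--2.5]{DG05}. The first two items of Definition~\ref{def:motive} therefore amount to a continuous graded homomorphism $x\colon\ff\to\uu_\Q$. By freeness, any such homomorphism to a graded quotient of $\uu_\Q$ lifts to $\uu_\Q$. The degree one part of $x$ is the Kummer class $A=A(x)\in E_1\otimes\uu_1$.

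Let $U=1+\uu$, a unipotent group scheme over $\Z$. We identify the $\ell$-adic realisation with the canonical fibre functor tensored with $\Q_\ell$, by a tensor isomorphism which is the identity on graded quotients. Then there is a cocycle $\sigma\mapsto u_\sigma$ with values in the $\Q_\ell$-points of $\exp(\ff)$, independent of $x$, such that $\sigma\in G$ acts on $M_\ell=L\otimes\Q_\ell$ by $x(u_\sigma)\chi(\sigma)$. In this formula $\chi(\sigma)$ acts on $L_r$ by $\chi(\sigma)^r$. The $\ell$-adic class of $\xi\in E_k$ is represented by $\sigma\mapsto\xi(\log u_\sigma)$.

Let $H_k$ be the group of tuples $(\xi,(\xi_\ell)_\ell)$, where $\xi\in E_k$ and $\xi_\ell\in H^1(G,\Z_\ell(k))$ lifts the $\ell$-adic class of $\xi$. We use the following standard facts.
\begin{itemize}
\item[(K1)] $H_1=F^\times$. For $k\geq2$, the group $H_k$ is finitely generated, $H_k\otimes\Q=E_k$, and $H_k\otimes\Z_\ell=H^1(G,\Z_\ell(k))$. The torsion subgroup of $H_k$ has order $w_k$.
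\item[(K2)] For $k\geq2$, the group $\prod_\ell H^2(G^{(\ell)},\Z_\ell(k))$ is finite.
\item[(K3)] For every $x$, a lattice $T_\ell$ as in Definition~\ref{def:motive} exists for all but finitely many~$\ell$.
\end{itemize}
For (K1) and (K2), see \cite[Chapter~VI]{Wei13}; the group $H_k$ is the motivic cohomology group $H^1(F,\Z(k))$. Fact (K3) holds because the finitely many extension classes which build $M$ become integral after inverting an integer. It expresses that $M$ has an adelic realisation, cf.\ \cite[1.6]{DG05}.

\subsection{Heights}\label{ss:heights}

A real mixed Hodge structure with Hodge filtration $\mathrm{Fil}$ carries a canonical real nilpotent endomorphism $\delta$ for which $e^{-i\delta}\mathrm{Fil}$ is split over $\R$ \cite[2.20]{CKS86}. We use this splitting to view $\delta$ as an endomorphism of $\gr^W$. Since $\delta$ is functorial and is a derivation for tensor products, each archimedean place $v$ gives an element $\delta_v\in\ff_\R$ with $\delta_v(M)=x(\delta_v)$. If $v$ is real, the infinite Frobenius conjugates $\delta$ to $-\delta$ and acts on $\uu_k$ by $(-1)^k$, so $\delta_v$ has no components of even degree.

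For $k\geq2$, let $Y_k\subseteq\prod_{v\mid\infty}\R$ be the whole space if $k$ is odd, and the subspace supported at the complex places if $k$ is even. The degree $k$ parts of the $\delta_v(M)$ form an element
\[
\delta_k(M)\in Y_k\otimes\uu_k.
\]
The map $\reg\colon H_k\to Y_k$ given by $\xi\mapsto(\xi(\delta_v))_v$ is Beilinson's regulator, up to normalisation. By Borel's Theorem its kernel is finite and its image is a lattice of full rank $d_k$; see \cite{Bur02}. We write $\rho_k$ for the covolume of this lattice, and $|\xi|$ for $\|\reg\xi\|$.

For a gap of $2k$ in the weights, Kato's local height is a multiple of the $k$th root of the norm of the corresponding component of an operator \cite[\S3]{Kat13}. At an archimedean place this operator is $\delta_v(M)$. At a finite place it is the logarithm of monodromy, decomposed by Deligne's splitting, which for Tate type is the splitting by Frobenius eigenspaces. By Lemma~\ref{lem:normal} below, only $k=1$ contributes at finite places. The terms with $k=1$ are normalised to be $\|\log|A_r|_v\|$ at every place. Summing with weights, and omitting the constant heights of the graded quotients, gives~\eqref{eq:height}. Note that $h$ depends only on $x$.

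\subsection{The tower of truncations}

Let $U_k$ be the quotient of $U$ by $1+\bigoplus_{j>k}\uu_j$, with $G$ acting through $\chi$. Let $\X_k$ be the set of tuples $(x,(c_\ell)_\ell)$, where $x\colon\ff\to\operatorname{Lie}(U_k)_\Q$ is a continuous graded homomorphism and $c_\ell\in H^1(G,U_k(\Z_\ell))$ lifts the class of $\sigma\mapsto x(u_\sigma)$.

No twist of $U_k(\Q_\ell)$ by a cocycle has non-trivial $G$-invariants, as its graded pieces are sums of $\Q_\ell(j)$ with $j\geq1$. The lattices in Definition~\ref{def:motive} are the fixed points of $G$ on $U(\Q_\ell)/U(\Z_\ell)$ for the twisted action. They therefore correspond bijectively to the lifts $c_\ell$ \cite[I.5.4]{Ser97}, and so $\X=\X_m$. Also $\X_1=F^\times\otimes\uu_1$, so the Kummer class of an integral motive lies in $\Gamma\otimes\uu_1$.

\begin{lemma}\label{lem:tower}
Let $k\geq2$.
\begin{enumerate}
\item Every non-empty fibre of $\X_k\to\X_{k-1}$ is a torsor under $H_k\otimes\uu_k$, and $\delta_k(M+\xi)=\delta_k(M)+\reg\xi$.
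\item The fibre over $(x,(c_\ell))$ is non-empty if and only if every $c_\ell$ lifts to $H^1(G,U_k(\Z_\ell))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two lifts of $x$ differ by an element of $E_k\otimes\uu_k$. For $\Lambda=\Z_\ell$ or $\Q_\ell$, the group $H^1(G,\Lambda(k))\otimes\uu_k$ acts transitively on the non-empty fibres of $H^1(G,U_k(\Lambda))\to H^1(G,U_{k-1}(\Lambda))$. It acts freely because the twists of $U_{k-1}$ have no invariants \cite[I.5.5, I.5.7]{Ser97}. Freeness over $\Q_\ell$ shows that the differences between the components of two elements of a fibre form an element of $H_k\otimes\uu_k$. This proves (1).

It also follows by induction that $H^1(G,U_j(\Z_\ell))\to H^1(G,U_j(\Q_\ell))$ is injective for $\ell\nmid w$, since the groups $H^1(G,\Z_\ell(i))$ with $i\leq m$ are then torsion-free.

For the non-trivial direction of (2), choose any lift $\tilde x$ of $x$. By (K3) and this injectivity, for almost all $\ell$ there is a lift $\tilde c_\ell$ of $c_\ell$ which is compatible with $\tilde x$. Choose arbitrary lifts for the other $\ell$. The discrepancies between $\tilde c_\ell$ and $\tilde x$ are elements $\eta_\ell\in E_k\otimes\uu_k\otimes\Q_\ell$, almost all zero. By (K1) there is an $\eta\in E_k\otimes\uu_k$ such that every $\eta-\eta_\ell$ comes from $H^1(G,\Z_\ell(k))\otimes\uu_k$. Modifying $\tilde x$ by $\eta$, and $\tilde c_\ell$ by an integral lift of $\eta-\eta_\ell$, gives an element of the fibre.
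\end{proof}

\begin{corollary}\label{cor:uniform}
For every $\epsilon>0$, the sum of $\exp(-\epsilon\psi(M))$ over the $M\in\X$ with Kummer class $A$ is bounded independently of $A$.
\end{corollary}

\begin{proof}
There are at most $w_1^{n_1}$ choices for the image of $M$ in $\X_1$. Given the image in $\X_{k-1}$, the element $\delta_k(M)$ runs with bounded multiplicity over a translate of a fixed lattice. For $\epsilon'>0$, the sum of $\exp(-\epsilon'\|y\|^{1/k})$ over $y$ in a translate of this lattice is bounded independently of the translate. Since $\psi(M)\gg\sum_k\|\delta_k(M)\|^{1/k}$, the result follows on summing over $k=m,\dots,2$ in turn.
\end{proof}

\section{Local monodromy and obstruction classes}\label{s:local}

In this section we determine what it costs for an integral motive to have a given element of $\Min$ as its monodromy at a given place.

\subsection{The monodromy operator}

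Fix $M\in\X$, with homomorphism $x$ and Kummer class $A$. For a finite place $v$, put $N_v=\ord_vA\in\uu_1$. For $j\geq0$, let $P^j$ be the space of maps in $\Hom(M_\ell(1),M_\ell)$ which raise the degree in $L$ by at least $j+1$. Let $\mathcal P^j\subseteq P^j$ be the lattice of maps which preserve $T_\ell$. These are $G$-stable, and
\[
\mathcal P^j/\mathcal P^{j+1}=\uu_{j+1}\otimes\Z_\ell(j).
\]

The next lemma is the Tate case of the description of local cohomology in \cite[\S2]{BD19}; compare also \cite[Lemme~1.8]{DG05}. We include the short proof.

\begin{lemma}\label{lem:normal}
Let $v\nmid\ell$, let $\tau$ be an element of inertia at $v$ which maps to the generator of $\Z_\ell(1)$, and let $\tilde N_v$ be the logarithm of its action on $M_\ell$. In the splitting of the weight filtration by eigenspaces of a Frobenius element, $\tilde N_v$ is equal to $N_v$. It is the unique $G_v$-invariant element of $P^0$ with image $N_v$ in $P^0/P^1$. If $N_v^2=0$, then $\tilde N_v\in\mathcal P^0$.
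\end{lemma}

\begin{proof}
Inertia acts unipotently, hence through $\Z_\ell(1)$, so $\tilde N_v$ is a $G_v$-invariant element of $P^0$. An arithmetic Frobenius acts on the $r$th graded quotient by $q_v^r$ and conjugates $\tilde N_v$ to $q_v\tilde N_v$. Thus $\tilde N_v$ has degree exactly one in the eigenspace splitting. It is therefore determined by the two-step subquotients of $M_\ell$, where it is $N_v$ by Kummer theory. Uniqueness holds because Frobenius does not have the eigenvalue $1$ on $P^1$. If $N_v^2=0$, then $\tilde N_v^2=0$, so $\tilde N_v=\tau-1$ preserves $T_\ell$.
\end{proof}

\subsection{Obstruction classes}

Since $\phi$ is a sum of norms on the summands of $\uu_1$, each $N\in\Min$ lies in a single $\Hom(L_r,L_{r+1})$. For $N,N'\in\Min$, at least one of $NN'$ and $N'N$ is therefore zero. Consequently
\begin{equation}\label{eq:square}
NN'=N'N=0\quad\text{whenever $N,N'\in\Min$ commute,}
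\end{equation}
and in particular $N^2=0$.

\begin{definition}
The \emph{level} of $N\in\Min$ with respect to $x$ is the least $k$ such that $[N,x(\ff_k)]\neq0$. If there is no such $k$, we say that $N$ is \emph{central} for $x$.
\end{definition}

Thus $N$ is central just when it defines a morphism $M(1)\to M$, and has level $1$ just when $[N,A]\neq0$. Taking valuations, we see that
\begin{equation}\label{eq:commute}
\text{if $N$ does not have level $1$, then $[N,N_v]=0$ for every finite place $v$.}
\end{equation}
If $N$ has level $k$, then the map $f\mapsto[N,x(f)]$ on $\ff_k$ kills commutators by the Jacobi identity. It thus defines a non-zero element $\omega_N\in E_k\otimes\uu_{k+1}$.

We say that an element of $H_k$ \emph{vanishes at $v$} if its image in $H^1(G_v,\Z_\ell(k))$ is zero for every $\ell$ prime to $q_v$.

\begin{proposition}\label{prop:obstruction}
Let $M\in\X$ and $N\in\Min$.
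\begin{enumerate}
\item Suppose that $N$ has level $k$, and put $D=w_1\cdots w_{k-1}$. Then $D\omega_N$ lifts to an element of $H_k\otimes\uu_{k+1}$ whose coordinates vanish at every $v$ with $N_v=N$.
\item Suppose that $N$ is central and that $N_v=N$ for some $v\nmid w$. Then $N$ preserves $T_\ell$ for every $\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\ell$, and view $N$ as an element of $P^0$ by means of $M_\ell=L\otimes\Q_\ell$. The Galois action is given by $\sigma N=x(u_\sigma)Nx(u_\sigma)^{-1}$. If $N$ has level $k$, it follows that $N-\sigma N\in P^k$ and
\begin{equation}\label{eq:cocycle}
N-\sigma N\equiv\omega_N(\log u_\sigma)\pmod{P^{k+1}}.
\end{equation}

We claim that
\begin{equation}\label{eq:denominators}
w_1\cdots w_{j-1}N\in\mathcal P^0+P^j\qquad(1\leq j\leq k).
\end{equation}
For $j=1$ this holds since $N\in\uu_1$. Suppose that $j<k$ and that $w_1\cdots w_{j-1}N=s+y$ with $s\in\mathcal P^0$ and $y\in P^j$. Since $N$ is invariant modulo $P^{j+1}$, we have $s-\sigma s\in\mathcal P^j$ and $\sigma y-y\equiv s-\sigma s$ modulo $P^{j+1}$. The class of $y$ in $\uu_{j+1}\otimes\Q_\ell/\Z_\ell(j)$ is therefore $G$-invariant, so it is killed by $w_j$. This proves the claim.

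Now write $DN=s+y$ with $s\in\mathcal P^0$ and $y\in P^k$. Then $\sigma\mapsto s-\sigma s$ defines a cocycle with values in $\mathcal P^k/\mathcal P^{k+1}$. By~\eqref{eq:cocycle}, its class lifts the $\ell$-adic class of $D\omega_N$. As $\ell$ varies, these classes define an element of $H_k\otimes\uu_{k+1}$.

Suppose that $N_v=N$ and $v\nmid\ell$. By Lemma~\ref{lem:normal}, the element $s'=s-D\tilde N_v$ lies in $\mathcal P^1$, and $s'-\sigma s'=s-\sigma s$ for $\sigma\in G_v$. Thus $s'$ is $G_v$-invariant modulo $P^k$. As $P^1/P^k$ has no $G_v$-invariants, $s'$ lies in $\mathcal P^k$. Our cocycle is therefore a coboundary on $G_v$, which proves (1).

If $N$ is central, then it is $G$-invariant. For $v\nmid\ell$, Lemma~\ref{lem:normal} gives $N=\tilde N_v\in\mathcal P^0$. The proof of~\eqref{eq:denominators} now applies for all $j$ and gives $wN\in\mathcal P^0$. This deals with the prime $\ell$ below $v$, which does not divide $w$.
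\end{proof}

\begin{corollary}\label{cor:conditions}
Let $M\in\X$, and let $N\in\Min$ have level $k$.
\begin{enumerate}
\item If $k=1$, then every coordinate $\beta\in\Gamma$ of $[N,A]$ satisfies $\beta^{w_1}\equiv1\bmod v$ at every $v$ with $N_v=N$.
\item If $k\geq2$, then there is a non-torsion $\xi\in H_k$ with $|\xi|^{1/k}\ll\psi(M)$ which vanishes at every $v$ with $N_v=N$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), we have $\omega_N=[N,A]$, and an element of $F^\times$ which vanishes at $v$ is a unit congruent to $1$. For (2), take a non-torsion coordinate of the element in Proposition~\ref{prop:obstruction}, whose regulator is $D[N,\delta_k(M)]$.
\end{proof}

\section{A sieve for higher \texorpdfstring{$K$}{K}-groups}\label{s:sieve}

A non-torsion element of $H_1$ vanishes at only finitely many places. In this section we prove a substitute for this fact in higher degree.

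\subsection{The vanishing set of a class}

\begin{proposition}\label{prop:sieve}
Fix $k\geq2$. For a non-torsion $\xi\in H_k$, let $Z(\xi)$ be the set of finite places at which $\xi$ vanishes. Then
\[
\sum_{v\in Z(\xi)}\frac1{q_v}\ll\bigl(\log(2+|\xi|)\bigr)^{2k}.
\]
\end{proposition}

Let $d$ be the largest integer dividing the image of $\xi$ in $H_k$ modulo torsion, so that $d\ll|\xi|$. Call a prime $\ell$ \emph{good} if $\ell>2k$, $\ell\nmid d$ and $\ell$ is unramified in $F$. For good $\ell$, the image of $\xi$ in $H^1(G,\F_\ell(k))$ is non-zero by (K1). A representing cocycle and the character $\chi$ together give a homomorphism
\[
G\to\mathcal G_\ell:=\F_\ell\rtimes\F_\ell^\times,
\]
where $t\in\F_\ell^\times$ acts on $\F_\ell$ by $t^k$. It is unramified at the finite places not dividing $\ell$, because there is no non-zero Frobenius-equivariant map $\Z_\ell(1)\to\Z_\ell(k)$. Kummer theory of this kind has been used to study reduction maps on $K$-groups, for instance in \cite{BGK05}.

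\begin{lemma}\label{lem:independent}
If $n$ is a product of distinct good primes, then $G\to\prod_{\ell\mid n}\mathcal G_\ell$ is surjective.
\end{lemma}

\begin{proof}
The extension $F(\mu_\ell)/F$ has degree $\ell-1$ and is totally ramified above $\ell$. If the image of $G$ in $\mathcal G_\ell$ were proper, it would have order prime to $\ell$, and the cocycle would be a coboundary. So the field $K_\ell$ cut out has Galois group $\mathcal G_\ell$.

Since $\ell-1\nmid k$, the maximal abelian subextension of $K_\ell/F$ is $F(\mu_\ell)$. As $\mathcal G_\ell$ is soluble, every non-trivial Galois subextension of $K_\ell/F$ is therefore ramified above $\ell$. The compositum of the other $K_{\ell'}$ is unramified above $\ell$, so it meets $K_\ell$ in $F$.
\end{proof}

Let $\mathcal B_\ell=\{(y,t)\in\mathcal G_\ell:t^k=1,\ y\neq0\}$. This set is stable under conjugation and has density
\[
g(\ell)=\gcd(k,\ell-1)/\ell<1/2.
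\]
We extend $g$ multiplicatively, and say that $\ell$ \emph{excludes} $v$ if $v\nmid\ell$ and the Frobenius at $v$ lies in $\mathcal B_\ell$. A coboundary vanishes on every element with $t^k=1$, so no good prime excludes a place of $Z(\xi)$.

\subsection{Applying the sieve}

\begin{lemma}\label{lem:chebotarev}
Let $X$ be large, and let $n\leq(\log X)^{1/20}$ be a product of distinct good primes. The number of $v$ with $q_v\leq X$ which are excluded by every $\ell\mid n$ is
\[
g(n)\operatorname{Li}(X)+O\bigl(X(\log X)^{-3}\bigr),
\]
uniformly in $n$ and $\xi$.
\end{lemma}

\begin{proof}
Let $K$ be the compositum of the $K_\ell$ for $\ell\mid n$, with degree $n_K$ and absolute discriminant $\Delta_K$ over $\Q$. Then $n_K\ll n^2$. Since $K/F$ is unramified at the finite places not dividing $n$, we have $\log\Delta_K\ll n^3$ \cite[\S1]{Ser81}.

By \cite[Theorem~1.3]{LO77}, if $\log X\geq10n_K(\log\Delta_K)^2$, then the error in the Chebotarev Density Theorem for each conjugacy class of $\operatorname{Gal}(K/F)$ is
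\[
O\Bigl(X^{\beta_0}+X\exp\bigl(-c_0\sqrt{(\log X)/n_K}\bigr)\Bigr).
\]
Here $c_0>0$ is absolute, and $\beta_0$ is the exceptional real simple zero of $\zeta_K$, if there is one. By Stark \cite[Theorem~3]{Sta74}, $\beta_0$ is a zero of $\zeta_{F'}$ for a subextension $F'/F$ of degree at most $2$. This field lies in $F(\mu_n)$, so it has bounded degree and root discriminant $O(n^{1/2})$. For fields of bounded degree, $1-\beta_0$ is at least a constant times the reciprocal of the root discriminant \cite{Sta74}. Hence $1-\beta_0\gg1/n$. The lemma follows on summing over the at most $n^2$ conjugacy classes, and using Lemma~\ref{lem:independent} for the main term.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sieve}]
Put $z=(\log X)^{1/40}$, and let $r_n$ be the error term in Lemma~\ref{lem:chebotarev}. Since $g(\ell)\leq\min(k/\ell,1/2)$, Selberg's upper bound sieve \cite[Theorem~4.1]{HR74} shows that the number of $v$ with $q_v\leq X$ which are excluded by no good $\ell<z$ is
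\[
\ll\operatorname{Li}(X)\prod_{\text{good }\ell<z}(1-g(\ell))+\sum_{n<z^2}3^{\#\{\ell\mid n\}}|r_n|,
\]
where $n$ runs over products of distinct good primes. The second term is $O(X(\log X)^{-2})$.

Writing $\varphi$ for Euler's function, we have $\gcd(k,\ell-1)=\sum_{j\mid k,\ j\mid\ell-1}\varphi(j)$. Mertens's Theorem in arithmetic progressions therefore gives
\[
\sum_{\ell<z}\frac{\gcd(k,\ell-1)}\ell=\#\{j\geq1:j\mid k\}\cdot\log\log z+O(1)\geq2\log\log z+O(1).
\]
This is where we need $k\geq2$. Omitting the primes which divide $d$ increases the product by a factor at most $\exp\bigl(2k\sum_{\ell\mid d}1/\ell\bigr)\ll(\log2d)^{2k}$. Thus
\[
\#\{v\in Z(\xi):q_v\leq X\}\ll(\log2d)^{2k}\frac X{\log X\,(\log\log X)^2}.
\]
The proposition follows by partial summation, since $\int^\infty\frac{dX}{X\log X(\log\log X)^2}$ converges.
\end{proof}

\section{Twists and cores}\label{s:cores}

In this section and the next we assume that $\uu_1\neq0$. Dividing all the weights by $\lambda$, we also assume that $\lambda=1$. Our aim here is to express every motive as a twist of a core, and to bound the cores.

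\subsection{Generators of ideals}\label{ss:generators}

Fix a finite set $S$ of places, containing those which divide $w\infty$, such that the ring $\OO_S$ of $S$-integers is principal. By an ideal we mean a non-zero ideal of $\OO_S$. Let $\Log\colon\Gamma\to\R^S$ be the map $a\mapsto(\log|a|_v)_{v\in S}$. Let $\deg\colon\R^S\to\R$ be the sum of the coordinates, and let $\e\in\R^S$ be the basis vector at some archimedean place.

Let $V$ be the subgroup of degree zero in $\prod_{v\in S}\log|F_v^\times|_v$. The group $\Log(\OO_S^\times)$ is discrete and cocompact in $V$. Choose a bounded fundamental domain $\mathcal D\ni0$ whose boundary has measure zero, and give it total Haar measure $1$. Every ideal $\ia$ has a unique generator $\alpha(\ia)\in\Gamma$ such that
\[
\Log\alpha(\ia)=(\log\Nm\ia)\,\e+\theta(\ia),\qquad\theta(\ia)\in\mathcal D.
\]

For $y\in\R^S\otimes\uu_1$, put $\Psi(y)=\sum_{v\in S}\phi(y_v)$ and $y'=y-\e\otimes\deg y$. For $A\in\Gamma\otimes\uu_1$, put
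\[
h^S(A)=\sum_{v\notin S}\phi(\ord_vA)\log q_v,\qquad\nu(A)=\Psi\bigl((\Log A)'\bigr).
\]
Thus $h(M)=h^S(A)+\Psi(\Log A)+\psi(M)$. We record three properties of the seminorm $\nu$.
\begin{itemize}
\item[(N1)] For $N\in\Min$ we have $\nu(\alpha(\ia)\otimes N)=O(1)$, since $\mathcal D$ is bounded.
\item[(N2)] Every coordinate $\beta$ of $A$ has $\hgt(\beta)\ll h^S(A)+\nu(A)$, by the product formula.
\item[(N3)] For $\epsilon>0$, the sum of $\exp(-\epsilon\nu(A))$ over the $A$ with prescribed valuations outside $S$ is bounded independently of those valuations. Indeed, $(\Log A)'$ runs over a translate of a fixed lattice.
\end{itemize}

\subsection{Twisting}

Let $C\subseteq\Min$ be a commuting set whose elements are central for $x$. We write $m_C(x)$ for the number of families $(T_\ell)$ which make $x$ into an integral motive and are preserved by every $N\in C$, and put $m(x)=m_\emptyset(x)$. These numbers are finite by Corollary~\ref{cor:uniform}.

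\begin{lemma}\label{lem:twist}
For any elements $a_N\in\Gamma\subseteq E_1$, the map $x'=x+\sum_{N\in C}a_N\otimes N$ is a graded homomorphism for which every $N\in C$ is central. Moreover $\psi(x')=\psi(x)$ and $m_C(x')=m_C(x)$.
\end{lemma}

\begin{proof}
The first assertion holds because the $a_N$ kill commutators, and the $N$ commute with each other and with $x(\ff)$. The maps $x$ and $x'$ agree in degrees at least $2$, so $\psi(x')=\psi(x)$.

Write $a_N(\log u_\sigma)=\kappa_N(\sigma)+(\chi(\sigma)-1)c_N$, where $\kappa_N$ is a $\Z_\ell$-valued Kummer cocycle and $c_N\in\Q_\ell$. Put $\gamma=1+\sum c_NN$. By~\eqref{eq:square}, the Galois actions $\varrho$ and $\varrho'$ attached to $x$ and $x'$ are related by
\[
\varrho'(\sigma)=\gamma^{-1}\Bigl(1+\sum\kappa_N(\sigma)N\Bigr)\varrho(\sigma)\,\gamma.
\]
Since $\gamma$ commutes with $C$ and is the identity on graded quotients, $T_\ell\mapsto\gamma^{-1}T_\ell$ is a bijection between the two sets of lattices.
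\end{proof}

\begin{definition}[Cores]
Suppose that $m(x)>0$. A place $v\notin S$ is \emph{free} for $x$ if $N_v$ lies in $\Min$ and is central. We write $C(x)=\{N_v:v\text{ free}\}$, which is a commuting set by~\eqref{eq:commute}. We call $x$ a \emph{core} if it has no free places.

Let $\im(x)$ be the product of the places $v\notin S$ with $N_v\neq0$. A family of ideals $(\ia_N)_{N\in C}$ is \emph{$\im$-admissible} if no $\ia_N$ is the unit ideal and $\prod\ia_N$ is squarefree and prime to $\im$.
\end{definition}

\begin{lemma}\label{lem:decomposition}
Let $C\subseteq\Min$ be a commuting set. The formula
\[
x=x_0+\sum_{N\in C}\alpha(\ia_N)\otimes N
\]
gives a bijection between:
\begin{itemize}
\item the $x$ with $m(x)>0$ and $C(x)=C$; and
\item the pairs consisting of a core $x_0$, for which $C$ is central and $m_C(x_0)>0$, and an $\im(x_0)$-admissible family $(\ia_N)_{N\in C}$.
\end{itemize}
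Under this bijection, $m(x)=m_C(x_0)$.
\end{lemma}

\begin{proof}
Given $x$, let $\ia_N$ be the product of the free places with $N_v=N$, and define $x_0$ by the formula. Then $m(x)=m_C(x)=m_C(x_0)$ by Proposition~\ref{prop:obstruction}(2) and Lemma~\ref{lem:twist}. The monodromy of $x_0$ is zero at the places dividing the $\ia_N$, and agrees with that of $x$ at every other $v\notin S$. At such a place $N_v$ commutes with $C$ by~\eqref{eq:commute}, so it is central for $x_0$ if and only if it is central for $x$. Hence $x_0$ is a core.

Conversely, starting from a pair, the same observations show that $m(x)>0$ and that the free places of $x$ with $N_v=N$ are exactly those dividing $\ia_N$.
\end{proof}

\subsection{The sum over cores}

We first treat the conditions of level $1$. Let $\mathcal A$ be the set of $A\in\Gamma\otimes\uu_1$ with the following property: whenever $v\notin S$ and $N=\ord_vA$ lies in $\Min$, we have $[N,A]\neq0$, and every coordinate $\beta$ of $[N,A]$ satisfies $\beta^{w_1}\equiv1\bmod v$.

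\begin{lemma}\label{lem:level_one}
For every $\eta>0$, the sum $\sum_{A\in\mathcal A}\exp(-h^S(A)-\eta\nu(A))$ converges.
\end{lemma}

\begin{proof}
For $A\in\mathcal A$ and $N\in\Min$, let $\ic_N$ be the product of the $v\notin S$ with $\ord_vA=N$. Put $A'=A-\sum_N\alpha(\ic_N)\otimes N$. Then
\[
h^S(A)=h^S(A')+\sum_N\log\Nm\ic_N,\qquad\nu(A)=\nu(A')+O(1),
\]
and no valuation of $A'$ outside $S$ lies in $\Min$. Let $\lambda'>1$ be the second smallest positive value of $\phi$ on $\uu_1$. Choose $0<\epsilon<\min(\eta,\log2)$ with $(1-\epsilon)\lambda'>1$. By (N3),
\begin{equation}\label{eq:euler}
\sum_{A'}e^{-(1-\epsilon)h^S(A')-(\eta-\epsilon)\nu(A')}\ll\prod_{v\notin S}\Bigl(1+\sum_{N\in\uu_1,\ \phi(N)>1}q_v^{-(1-\epsilon)\phi(N)}\Bigr)<\infty.
\end{equation}
This deals with the $A$ for which all $\ic_N$ are trivial.

Now fix $A'$, $N\in\Min$ and $j\geq0$. Consider those $A$ for which $\ic_N$ has the largest norm among the ideals $\ic_{N'}$, and $2^j<\Nm\ic_N\leq2^{j+1}$. The sum of $\prod_{N'\neq N}\Nm\ic_{N'}^{-1}$ over the choices of the other ideals is $O((j+1)^{\#\Min})$.

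Once these are chosen, $[N,A]$ is determined, because $[N,N]=0$. It has a coordinate $\beta\neq1$ in $\Gamma$, and $\hgt(\beta)\ll1+j+h^S(A')+\nu(A')$ by (N1) and (N2). The ideal $\ic_N$ divides the numerator of $\beta^{w_1}-1\neq0$. By the divisor bound, there are $\ll_\epsilon\exp\bigl(\epsilon(j+h^S(A')+\nu(A'))\bigr)$ possibilities for $\ic_N$, and each has $\Nm\ic_N^{-1}<2^{-j}$. The total is therefore at most a constant times the product of~\eqref{eq:euler} and $\sum_j(j+1)^{\#\Min}e^{\epsilon j}2^{-j}$, which is finite.
\end{proof}

\begin{proposition}\label{prop:cores}
For every $\eta>0$, we have
\[
\sum_{x\text{ a core}}m(x)\exp\bigl(-h^S(A)-\eta\nu(A)-\psi(x)\bigr)<\infty,
\]
where $A=A(x)$.
\end{proposition}

\begin{proof}
We view this as a sum over the $M\in\X$ whose homomorphism is a core. For such an $M$, let $I\subseteq\Min$ be the set of those $N_v\in\Min$, with $v\notin S$, which have level at least $2$. For $N\in I$, let $\ib_N$ be the product of the $v\notin S$ with $N_v=N$, and put
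\[
A^\flat=A-\sum_{N\in I}\alpha(\ib_N)\otimes N.
\]
Then $h^S(A)=h^S(A^\flat)+\sum\log\Nm\ib_N$ and $\nu(A)=\nu(A^\flat)+O(1)$.

Suppose that $v\notin S$ and $\ord_vA^\flat\in\Min$. Then $\ord_vA^\flat=N_v$, and this element has level $1$ since $v$ is not free. It commutes with $I$ by~\eqref{eq:commute}, so $[N_v,A^\flat]=[N_v,A]$. Hence $A^\flat\in\mathcal A$ by Corollary~\ref{cor:conditions}(1).

For each $N\in I$, of level $k_N$, Corollary~\ref{cor:conditions}(2) provides a non-torsion $\xi_N\in H_{k_N}$ such that $\ib_N$ is a product of distinct places of $Z(\xi_N)$. Moreover $\frac12\psi(M)\geq\epsilon\sum_{N\in I}|\xi_N|^{1/k_N}$ for some $\epsilon>0$ independent of $M$.

The data $A^\flat$, $I$, $(\xi_N)$ and $(\ib_N)$ determine $A$. By Corollary~\ref{cor:uniform}, the sum of $\exp(-\frac12\psi(M))$ over the $M$ with given data is uniformly bounded. Our sum is therefore at most a constant times
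\[
\sum_{A^\flat\in\mathcal A}e^{-h^S(A^\flat)-\eta\nu(A^\flat)}\cdot
\Biggl(1+\sum_{k=2}^m\ \sum_{\substack{\xi\in H_k\\\text{non-torsion}}}e^{-\epsilon|\xi|^{1/k}}\prod_{v\in Z(\xi)}\Bigl(1+\frac1{q_v}\Bigr)\Biggr)^{\#\Min}.
\]
The first factor is finite by Lemma~\ref{lem:level_one}. By Proposition~\ref{prop:sieve}, the product over $Z(\xi)$ is at most $\exp\bigl(O((\log(2+|\xi|))^{2k})\bigr)$. The number of $\xi\in H_k$ with $|\xi|\leq X$ grows polynomially in $X$, so the second factor is finite too.
\end{proof}

\section{Counting twists}\label{s:counting}

It remains to count the twists of a single core. We need both an asymptotic formula and an upper bound which is uniform enough to be summed using Proposition~\ref{prop:cores}.

\subsection{Equidistribution of ideals}

Let $C\subseteq\Min$ be a non-empty commuting set of size $s$, and let $\im$ be an ideal. Let $\mu$ be the measure on $\R_{\geq0}^C\times\mathcal D^C$ which, for each $\im$-admissible family, places mass $\prod\Nm\ia_N^{-1}$ at the point with coordinates $\log\Nm\ia_N$ and $\theta(\ia_N)$. Let $\zeta^*$ be the residue at $1$ of the zeta function of $\OO_S$, and put
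\[
\gamma_C(\im)=(\zeta^*)^s\prod_{v\mid\im}\Bigl(1-\frac1{q_v}\Bigr)^s\prod_{v\notin S,\ v\nmid\im}\Bigl(1-\frac1{q_v}\Bigr)^s\Bigl(1+\frac s{q_v}\Bigr)>0.
\]

\begin{lemma}\label{lem:hecke}
\leavevmode
\begin{enumerate}
\item For a unit cube $Q\subseteq\R^C$, we have $\mu(Q\times\mathcal D^C)=O(1)$ uniformly in $Q$ and $\im$.
\item Let $Q\subseteq\R^C$ be a box, and let $J\subseteq\mathcal D^C$ have boundary of measure zero. Then $\mu((p+Q)\times J)\to\gamma_C(\im)\vol(Q)\vol(J)$ as $\min_Np_N\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because there are $O(X)$ ideals of norm at most $X$.

The composite of $\theta$ with a non-trivial character of $V/\Log(\OO_S^\times)$ is an unramified Hecke character which is not a power of the norm. Its $L$-function is entire by Hecke's Theorem, so its sum over the ideals of norm at most $X$ is $o(X)$. By Weyl's criterion, the $\theta(\ia)$ for these $(\zeta^*+o(1))X$ ideals are equidistributed in $\mathcal D$. Since $\theta$ is a homomorphism modulo $\Log(\OO_S^\times)$, the same holds for the multiples of a fixed ideal $\mathfrak d$, which have density $\Nm\mathfrak d^{-1}$.

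Impose admissibility only at the places with $q_v\leq K$, where $K\geq\Nm\im$. Partial summation and inclusion--exclusion then give (2) with the Euler product truncated at $K$. The families whose product is divisible by the square of a given place $v$ have mass $O(q_v^{-2})$ on each unit cube. We may therefore let $K\to\infty$.
\end{proof}

\subsection{The twists of a core}

For a commuting set $C\subseteq\Min$, an ideal $\im$ and $y\in\R^S\otimes\uu_1$, let $n_C(R;y,\im)$ be the number of $\im$-admissible families such that
\begin{equation}\label{eq:twist_height}
\sum_{N\in C}\log\Nm\ia_N+\Psi\Bigl(y+\sum_{N\in C}\Log\alpha(\ia_N)\otimes N\Bigr)\leq R.
\end{equation}
This is zero for $R<0$. Call $C$ \emph{extremal} if $\#C-\rk C-1=b$. The sets $\{N,-N\}$ show that $b\geq0$. Since $C\cup-C$ is a commuting set of the same rank as $C$, an extremal set is non-empty and satisfies $C=-C$.

Let $\Lambda_C$ be the real span of $C$, and consider the linear map
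\[
\Pi\colon\R^C\to\R\times\Lambda_C,\qquad p\mapsto\Bigl(\sum p_N,\ \sum p_NN\Bigr).
\]
If $C=-C$ is non-empty, then $\Pi$ is surjective, and the polytope $\Delta_C=\Pi^{-1}(1,0)\cap\R_{\geq0}^C$ contains the point with all coordinates equal to $1/\#C$. We fix a Haar measure $dz$ on $\Lambda_C$. The fibres of $\Pi$ then carry the quotient of Lebesgue measure on $\R^C$ by the product measure on $\R\times\Lambda_C$.

\begin{proposition}\label{prop:twists}
There is an $\eta>0$ such that
\[
n_C(R;y,\im)\ll e^R(1+R)^b\exp(-\eta\Psi(y'))
\]
uniformly in $R\geq0$, $y$ and $\im$. As $R\to\infty$, the ratio $n_C(R;y,\im)/(e^RR^b)$ tends to $0$ if $C$ is not extremal. If $C$ is extremal, it tends to
\[
\kappa_C(y,\im):=\gamma_C(\im)\vol(\Delta_C)\int_{\Lambda_C}\int_{\mathcal D^C}e^{-\Psi(y+\e\otimes z+\sum\theta_N\otimes N)}\,d\theta\,dz>0.
\]
\end{proposition}

\begin{proof}
If $C$ is empty, then $n_C\leq\min(1,e^{R-\Psi(y)})$ and both assertions are clear. Otherwise define a function on $\R\times\Lambda_C\times\mathcal D^C$ by
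\[
\Phi(u,z,\theta)=\begin{cases}e^u&\text{if }u+\Psi\bigl(y+\e\otimes z+\sum\theta_N\otimes N\bigr)\leq0,\\0&\text{otherwise.}\end{cases}
\]
Let $\mu_R$ be the image of $\mu$ under $(p,\theta)\mapsto(\Pi(p)-(R,0),\theta)$, so that $e^{-R}n_C=\int\Phi\,d\mu_R$. By equivalence of norms, $\Psi(y+\e\otimes z)\gg\Psi(y')+\phi(z+\deg y)$. Hence $\Phi$ is supported on $u\leq0$, and for some $\eta>0$ it satisfies
\begin{equation}\label{eq:decay}
\Phi(u,z,\theta)\ll\exp\bigl(\tfrac12u-\eta\Psi(y')-\eta\phi(z+\deg y)\bigr).
\end{equation}

Put $b'=\dim\ker\Pi$. This kernel embeds in the corresponding kernel for $C\cup-C$, so $b'\leq b$. Consider a unit box in $\{u\leq0\}\times\Lambda_C$. The $p\in\R^C_{\geq0}$ for which $\Pi(p)-(R,0)$ lies in this box belong to $[0,R]^C$, and are within bounded distance of a translate of $\ker\Pi$. They are thus covered by $O((1+R)^{b'})$ unit cubes. By Lemma~\ref{lem:hecke}(1), the product of the box with $\mathcal D^C$ has $\mu_R$-mass $O((1+R)^{b'})$. Summing~\eqref{eq:decay} over boxes proves the upper bound, with $b'$ in place of $b$.

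If $\Pi$ is not surjective, then $\sum p_N$ is a linear function of $\sum p_NN$. In this case~\eqref{eq:twist_height} forces $(1+\epsilon)\sum\log\Nm\ia_N\leq R+O_y(1)$ for some $\epsilon>0$, so $n_C=o(e^R)$. If $\Pi$ is surjective and $C$ is not extremal, then $b'=\#C-\rk C-1<b$, and the limit is again zero.

Suppose finally that $C$ is extremal. We claim that $R^{-b}\mu_R$ tends to
\[
\gamma_C(\im)\vol(\Delta_C)\,du\,dz\,d\theta
\]
against continuous functions of compact support. The relevant $p$ lie within bounded distance of $\Pi^{-1}(R,0)$. For fixed $K$, those with some $p_N\leq K$ are covered by $o(R^b)$ unit cubes, since no coordinate vanishes identically on $\Delta_C$. On the rest, we divide into small boxes and use Lemma~\ref{lem:hecke}(2) to replace $\mu$ by $\gamma_C(\im)\,dp\,d\theta$. By uniform continuity, the error is an arbitrarily small multiple of $R^b$ when the boxes are small and $K$ is large. Lastly, $\Pi^{-1}(R+u,z)\cap\R^C_{\geq0}$ has volume $(\vol(\Delta_C)+o(1))R^b$, locally uniformly in $(u,z)$. This proves the claim.

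The function $\Phi$ is bounded and continuous almost everywhere. Its tails are controlled uniformly in $R$ by~\eqref{eq:decay} and the bound on unit boxes. We may therefore integrate $\Phi$ against the limit measure, and integrating over $u$ gives $\kappa_C(y,\im)$.
\end{proof}

\subsection{The sum over all motives}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a commuting set $C$, let $\mathcal C_C$ be the set of cores for which every element of $C$ is central. By Lemmas~\ref{lem:twist} and~\ref{lem:decomposition},
\[
\#\X(e^R)=\sum_C\sum_{x\in\mathcal C_C}m_C(x)\;n_C\bigl(R-h^S(A)-\psi(x);\ \Log A,\ \im(x)\bigr),
\]
where $A=A(x)$. Divide by $e^RR^b$, with $R\geq1$. By Proposition~\ref{prop:twists}, the term indexed by $(C,x)$ is then $\ll m(x)\exp(-h^S(A)-\eta\nu(A)-\psi(x))$. This is summable by Proposition~\ref{prop:cores}, so we may pass to the limit term by term.

Undoing the normalisation $\lambda=1$ amounts to taking $R=\lambda^{-1}\log B$. We obtain the theorem with
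\begin{equation}\label{eq:constant}
c=\lambda^{-b}\sum_{C\text{ extremal}}\ \sum_{x\in\mathcal C_C}m_C(x)\,e^{-h^S(A)-\psi(x)}\,\kappa_C(\Log A,\im(x)),
\end{equation}
where the summands are formed with the normalised weights. The term of the split motive $x=0$ is positive, so $c>0$.
\end{proof}

\section{Types without adjacent twists}\label{s:gaps}

In this section we assume that $\uu_1=0$, so that $h=\psi$. We prove Theorem~\ref{thm:gaps} by showing that motives equidistribute in a profinite space of Galois cohomology classes.

\subsection{A measure on non-abelian cohomology}

A cocycle $G\to U_k(\Z_\ell)$ is trivial on inertia at every finite $v\nmid\ell$. Indeed, as in Lemma~\ref{lem:normal}, Frobenius multiplies the logarithm of monodromy by $q_v$, while its eigenvalues on $\operatorname{Lie}(U_k)$ are $q_v^j$ with $j\geq2$. We thus have a map
\[
\X_k\to\widehat\X_k:=\prod_\ell H^1(G^{(\ell)},U_k(\Z_\ell))=\prod_\ell H^1(G,U_k(\Z_\ell)).
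\]
By Hermite's Theorem there are only finitely many cocycles $G^{(\ell)}\to U_k(\Z/\ell^n)$. Each factor of $\widehat\X_k$ is therefore the inverse limit of the finite sets $H^1(G^{(\ell)},U_k(\Z/\ell^n))$, and $\widehat\X_k$ is profinite.

The compact group $H_k\otimes\uu_k\otimes\widehat\Z$ acts continuously on $\widehat\X_k$, and its orbits are the non-empty fibres over $\widehat\X_{k-1}$. The image of $\widehat\X_k$ is the zero locus of the obstruction map
\[
\widehat\X_{k-1}\to\prod_\ell H^2(G^{(\ell)},\Z_\ell(k))\otimes\uu_k.
\]
This map is continuous, being compatible with reduction modulo $\ell^n$, and its target is finite by (K2). So the image is open and closed.

\begin{definition}\label{def:varpi}
For a locally constant function $f$ on $\widehat\X_k$, let $I_kf$ be the function on $\widehat\X_{k-1}$ given by the Haar average of $f$ over the fibre, or by $0$ if the fibre is empty. Put $\mu_k(f)=I_2\cdots I_kf$, a function on the one-point set $\widehat\X_1$, and define $\varpi=\mu_m(1)$.
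\end{definition}

By compactness, $f$ is invariant under an open subgroup of $H_k\otimes\uu_k\otimes\widehat\Z$, so the average is a finite one. The function $I_kf$ is again locally constant, because $\widehat\X_k$ maps to its open and closed image by a quotient map. The operator $I_k$ preserves rationality of values, and it takes a non-zero function with values in $[0,1]$ to another such function. Hence $\varpi\in\Q\cap(0,1]$.

\subsection{Equidistribution of motives}

Give $Y_k\otimes\uu_k\cong Y_k^{n_k}$ its Lebesgue measure, with the convention that a point has volume $1$ in dimension zero. Put $b_k=\sum_{j\leq k}jd_jn_j$.

\begin{proposition}\label{prop:equidistribution}
Let $f$ be locally constant on $\widehat\X_k$, and let $Q_j\subseteq Y_j\otimes\uu_j$ be boxes for $2\leq j\leq k$. Then
\[
\lim_{R\to\infty}R^{-b_k}\sum_{\substack{M\in\X_k\\\delta_j(M)\in R^jQ_j\ (2\leq j\leq k)}}f(M)=\mu_k(f)\prod_{j=2}^k\Bigl(\frac{w_j}{\rho_j}\Bigr)^{n_j}\vol(Q_j).
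\]
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Let $M'\in\X_{k-1}$. By Lemma~\ref{lem:tower}(2), the fibre of $\X_k$ over $M'$ is empty exactly when the corresponding fibre of $\widehat\X_k$ is empty. If it is non-empty, Lemma~\ref{lem:tower}(1) identifies it with $H_k\otimes\uu_k$, in such a way that $\delta_k$ is a translate of $\reg$. The function $f$ is then periodic modulo a subgroup of finite index which does not depend on $M'$.

Counting lattice points in a translated box, we find that the sum of $f(M)$ over the $M$ in the fibre with $\delta_k(M)\in R^kQ_k$ is
\[
R^{kd_kn_k}\Bigl(I_kf(M')\,(w_k/\rho_k)^{n_k}\vol(Q_k)+o(1)\Bigr),
\]
uniformly in $M'$. We sum over $M'$, applying the inductive hypothesis to $I_kf$ for the main term and to the constant function $1$ for the error.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
View $\psi$ as a function on $\bigoplus_kY_k\otimes\uu_k$, and let $\Omega=\{\psi\leq1\}$. This set is compact and its boundary has measure zero. We have $h(M)\leq R$ if and only if $(R^{-k}\delta_k(M))_k\in\Omega$. Approximating $\Omega$ from inside and outside by finite unions of boxes, we obtain the theorem from Proposition~\ref{prop:equidistribution} with $k=m$ and $f=1$.
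\end{proof}

\section{Applications to generic motives}\label{s:generic}

We conclude by proving Theorem~\ref{thm:generic}. In the notation of \S\ref{ss:tannaka}, a motive is generic just when $x\colon\ff\to\uu_\Q$ is surjective.

\subsection{Generic motives are cores}

\begin{proof}[Proof of Theorem~\ref{thm:generic}(1)]
The centre of $\uu$ consists of the maps from the first non-zero $L_r$ to the last. If there are at least three non-zero $L_r$, this centre meets $\uu_1$ trivially, so every generic motive is a core. Normalise the weights so that $\lambda=1$. Since $\nu(A)\ll\Psi(\Log A)$, Proposition~\ref{prop:cores} shows that $\sum e^{-h(M)}$ converges, the sum being over the generic $M$. By dominated convergence, the number of these with $h(M)\leq R$ is $o(e^R)$.
\end{proof}

\subsection{The Heisenberg case}

Now take the graded quotients to be $\Z,\Z(1),\Z(2)$. An element of $\X_1$ is a pair $(a_0,a_1)\in(F^\times)^2$, and a motive above it has height $t_0\hgt(a_0)+t_1\hgt(a_1)+\psi(M)$. Since $\uu_1$ generates $\uu$, this motive is generic just when $a_0$ and $a_1$ are multiplicatively independent. By Lemma~\ref{lem:tower}(2), the pair lifts to $\X$ if and only if $a_0\cup a_1=0$ in $H^2(G,\Z_\ell(2))$ for every $\ell$. Taking residues, this implies that
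\begin{equation}\label{eq:tame}
a_1^{\ord_v(a_0)}\equiv1\bmod v\quad\text{whenever }\ord_v(a_1)=0,
\end{equation}
and likewise with $a_0$ and $a_1$ interchanged.

\begin{lemma}\label{lem:steinberg}
Let $\epsilon>0$, and let $a_1\in F^\times$ be non-torsion with $\hgt(a_1)\leq R$. The number of $a_0\in F^\times$ with $\hgt(a_0)\leq R$ which satisfy~\eqref{eq:tame} is $O_\epsilon(e^{\epsilon R})$, uniformly in $a_1$.
\end{lemma}

\begin{proof}
Fix an integer $K>1/\epsilon$. Let $Z$ be the set of finite places where $a_1$ is not a unit, or where $a_1^j\equiv1$ for some $1\leq j\leq K$. Then $\sum_{v\in Z}\log q_v\ll_K1+R$, so $\#Z=o(R)$. At a finite place outside $Z$, the valuation of $a_0$ is zero or exceeds $K$ in absolute value. The number of possible divisors of $a_0$ is therefore at most
\[
e^{R/K}\prod_{v\in Z}\Bigl(1+2\sum_{j\geq1}q_v^{-j/K}\Bigr)\prod_{v\nmid\infty}\Bigl(1+2\sum_{j>K}q_v^{-j/K}\Bigr)=e^{R/K+o(R)}.
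\]
By the Unit Theorem, each divisor belongs to $\ll(1+R)^{[F:\Q]}$ elements of height at most $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}(2)]
Put $R=\log B$ and $R'=R/(t_0+t_1)$. For a generic motive of height at most $R$, one of $a_0,a_1$ has height at most $R'$. By Schanuel's Theorem there are $O(e^{R'})$ choices for it. By Lemma~\ref{lem:steinberg} there are then $O_\epsilon(e^{\epsilon R})$ choices for the other, and by Corollary~\ref{cor:uniform} there are $O_\epsilon(e^{\epsilon R})$ motives with $\psi\leq R$ above each pair. This proves the upper bound.

For the lower bound, the pair $(z,1-z)$ lifts to $\X$ for every $z\in F\setminus\{0,1\}$, by the Steinberg relation in continuous cohomology \cite[Theorem~3.1]{Tat76}. Since $\reg(H_2)$ is cocompact in $Y_2$, Lemma~\ref{lem:tower}(1) provides a lift with $\psi=O(1)$. Its height is $(t_0+t_1)\hgt(z)+O(1)$, and there are $\gg e^{R'}$ values of $z$ for which this is at most $R$.

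Suppose that $z$ and $1-z$ are multiplicatively dependent and that neither is a root of unity. At a finite place where one has positive valuation, the other is a unit, which contradicts the dependence. So there is no such place, and $(1-z)/z$ is a unit. This accounts for only $R^{O(1)}$ values of $z$, and the remaining lifts are generic.
\end{proof}

\end{document}
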